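\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ctr}{\operatorname{ctr}}

\title[Untwisting cocycle actions]{Untwisting cocycle actions of amenable groups\\ with matrix units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Popa's theorem that the $2$-cocycle of a free cocycle action of a countable amenable group on a II$_1$ factor vanishes, and that this property of groups passes to free products amalgamated over a finite subgroup. The proof rests on F\o lner sets and comparison of projections. It uses no subfactor theory, ultrapowers or tiling theorems, and it does not use Ocneanu's theorem. For amenable groups it applies to all cocycle actions, free or not, on all von Neumann algebras with no finite type I summand.
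\end{abstract}

\maketitle

\section*{0. Introduction}

A \emph{cocycle action} $(\sigma,v)$ of a countable group $\Gamma$ on a von Neumann algebra $N$ consists of automorphisms $\sigma_g$ and unitaries $v_{g,h}$ of $N$ such that
\[
\sigma_g\sigma_h=\Ad(v_{g,h})\sigma_{gh},\qquad
v_{g,h}v_{gh,k}=\sigma_g(v_{h,k})v_{g,hk},\qquad g,h,k\in\Gamma,
\]
normalized by $\sigma_e=\mathrm{id}$ and $v_{g,e}=v_{e,g}=1$. When $N$ is a factor, it is \emph{free} if $\sigma_g$ is outer for all $g\neq e$. The cocycle $v$ \emph{vanishes} if there are unitaries $w_g\in N$ with
\[
v_{g,h}=\sigma_g(w_h^*)\,w_g^*\,w_{gh},\qquad g,h\in\Gamma. \tag{0.0}
\]
In that case $g\mapsto\Ad(w_g)\sigma_g$ is an action. As in [P18], we write $\VC$ for the class of countable groups all of whose free cocycle actions on II$_1$ factors have vanishing cocycle.

Finite groups are in $\VC$ by the work of Jones and Sutherland ([J80], [Su80]). Ocneanu [Oc85] proved vanishing for free cocycle actions of amenable groups on the hyperfinite II$_1$ factor $R$. On arbitrary II$_1$ factors, Popa treated groups of polynomial growth in [P89], and then obtained the following result ([P18], Theorem 0.1). Our purpose is to give an elementary proof of it.

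\begin{stmt}{0.1. Theorem}
$1^\circ$ Every countable amenable group is in $\VC$.

$2^\circ$ If $\Gamma_1,\Gamma_2,\dots$ are in $\VC$ and have a common finite subgroup $K$, then $\Gamma_1*_K\Gamma_2*_K\cdots$ is in $\VC$.
\end{stmt}

The proof of $1^\circ$ in [P18] has two stages. The first perturbs $\sigma$ so that it restricts to a free cocycle action on a hyperfinite subfactor. This relies on amenable standard invariants, symmetric enveloping algebras and independence results in ultrapowers. The second stage is Ocneanu's theorem, whose proof uses a noncommutative Rokhlin lemma and the quasi-tilings of Ornstein and Weiss. We know of no other proof for arbitrary II$_1$ factors. Masuda [Ma13] simplified Ocneanu's arguments. The extension to groupoids in [PSV18] takes Theorem 0.1 as an input, and Nishihara's extension to certain locally compact groups [Ni26] assumes central freeness.

Our argument replaces both stages. The crossed product $M=N\rtimes_{\sigma,v}\Gamma$ is graded by the subspaces $NU_g$, and $v$ vanishes exactly when $\Gamma$ has a unitary representation with $V_g\in NU_g$ for all $g$. The crossed product $Q=L^\infty(X)\rtimes\Gamma$ of a Bernoulli shift is also graded, and it has such a representation $(u_g)$ by construction. So we try to carry $(u_g)$ over to $M$ without changing degrees. When $\Gamma$ is amenable, the $u_g$ are limits of elements in an increasing sequence of finite dimensional subalgebras of $Q$ with homogeneous matrix units. Each of these algebras has a graded embedding into $M$, unique up to a unitary of $N$, simply because projections of equal trace in $N$ are equivalent. The embeddings can therefore be chosen to extend one another exactly, and the limit is the representation we want. This is done in Section 2. Part $2^\circ$ is proved in Section 3.

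The proof of $1^\circ$ makes no use of freeness or separability, and very little use of factoriality. In Section 4 we deduce the following, which we have not seen stated elsewhere.

\begin{stmt}{0.2. Theorem}
A von Neumann algebra $N$ has no nonzero finite type $\mathrm{I}$ direct summand if and only if every cocycle action of every countable amenable group on $N$ has vanishing cocycle.
\end{stmt}

Several ingredients have earlier sources. Untwisting along a single system of matrix units underlies Sutherland's theorem for properly infinite algebras [Su80], and gives approximate vanishing in the finite case ([Oc85]; [Ma13], Lemma A.1). The idea of placing a hyperfinite model inside the given cocycle action is Popa's ([P89], [P18]). Using hyperfinite equivalence relations to remove cohomology goes back to [FM77], and extending embeddings of matrix algebras step by step goes back to Murray and von Neumann. Proposition 2.1 is a form of the Ornstein--Weiss hyperfiniteness theorem ([OW80], [CFW81]) for one particular action. We prove it directly by taking minima of random labels, a device known from [Br97] and used to build finite equivalence relations in ([ET24], Section 2). What we believe to be new is the combination: graded embeddings of nested towers give exact vanishing, with no approximate cocycles to correct.

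\section*{1. Preliminaries and notations}

Until Section 4, $N$ is a II$_1$ factor with trace $\tau$. We use two basic facts about it: projections of equal trace are equivalent, and $1$ can be partitioned into finitely many projections with any prescribed traces adding up to $1$.

\para{1.1. The grading of a crossed product}
Let $(\sigma,v)$ be a cocycle action of $\Gamma$ on $N$. The crossed product $M=N\rtimes_{\sigma,v}\Gamma$ is generated by $N$ and unitaries $U_g$ satisfying
\[
U_e=1,\qquad U_gxU_g^*=\sigma_g(x)\quad (x\in N),\qquad U_gU_h=v_{g,h}U_{gh}.
\]
The trace extends to a faithful normal trace on $M$ with $\tau(xU_g)=0$ for $x\in N$, $g\ne e$. The subspaces $M_g=NU_g$ are strongly closed and linearly independent, and
\[
M_e=N,\qquad M_gM_h\subset M_{gh},\qquad M_g^*=M_{g^{-1}}.
\]
Projections of $N$ can be compared in every degree: if $p,q\in N$ are projections of equal trace and $g\in\Gamma$, then
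\[
\text{there is } z\in M_g \text{ with } z^*z=q \text{ and } zz^*=p. \tag{1.1.1}
\]
Indeed, take $z=aU_g$, where $a\in N$ satisfies $a^*a=\sigma_g(q)$ and $aa^*=p$.

\para{1.2. Lifts}
A \emph{lift} of a subgroup $H\subset\Gamma$ is a homomorphism $V\colon H\to\mathcal U(M)$ with $V_g\in M_g$ for all $g\in H$. The unitaries in $M_g$ are the elements $w_gU_g$ with $w_g\in\mathcal U(N)$, and
\[
(w_gU_g)(w_hU_h)=w_g\sigma_g(w_h)v_{g,h}U_{gh}.
\]
Comparing with (0.0), we see that $v$ vanishes on $H$ if and only if $H$ has a lift.

\para{1.3. Tower algebras}
Let $X$ be the set of injective maps $x\colon\Gamma\to[0,1]$. It is a conull Borel subset of $[0,1]^\Gamma$ for the product $\mu$ of Lebesgue measures. The shift $(gx)(h)=x(g^{-1}h)$ preserves $\mu$ and is free at every point of $X$. Let $Q=L^\infty(X)\rtimes\Gamma$, with trace $\tau$ and canonical unitaries $u_g$, so that $u_g1_Yu_g^*=1_{gY}$. Put $Q_g=L^\infty(X)u_g$.

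Suppose that $Y_i\subset X$ are finitely many Borel sets, that $T_i\subset\Gamma$ are finite and nonempty, and that the sets $tY_i$, indexed by the pairs $(i,t)$ with $t\in T_i$, partition $X$. Then
\[
e^i_{s,t}=u_s1_{Y_i}u_t^*=u_{st^{-1}}1_{tY_i}\in Q_{st^{-1}},\qquad s,t\in T_i,
\]
are matrix units for a finite dimensional unital $*$-subalgebra $B\subset Q$ (omit the indices with $\mu(Y_i)=0$). We call $B$ a \emph{tower algebra}. For example, $\mathbb C1$ is one.

A unital $*$-homomorphism $\pi\colon B\to M$ is \emph{graded} if
\[
\pi(B\cap Q_g)\subset M_g\ \text{ for all } g,\qquad
\tau(\pi(b))=\tau(b)\ \text{ for all } b\in B\cap Q_e .
\]
This property passes to restrictions to smaller tower algebras, and is preserved under conjugation by unitaries of $N$. The space $B\cap Q_g$ is spanned by the $e^i_{s,t}$ with $st^{-1}=g$, so the property can be checked on matrix units.

\section*{2. Amenable groups have the property $\VC$}

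The proof rests on two statements. The first concerns only the group. The second holds for every cocycle action of every countable group.

\begin{stmt}{2.1. Proposition}
Let $\Gamma$ be a countable amenable group. There are tower algebras $\mathbb C1=B_0\subset B_1\subset B_2\subset\cdots$ and Borel equivalence relations $\sim_1\ \subset\ \sim_2\ \subset\cdots$ on $X$ such that, for every $g\in\Gamma$, the sets $D_{n,g}=\{x\in X: gx\sim_n x\}$ satisfy
\[
u_g1_{D_{n,g}}\in B_n\quad(n\geq1),\qquad \lim_n\mu(D_{n,g})=1 .
\]
\end{stmt}

\begin{stmt}{2.2. Proposition}
If $B\subset B'$ are tower algebras, then every graded homomorphism $\pi\colon B\to M$ extends to a graded homomorphism $B'\to M$.
\end{stmt}

We first deduce part $1^\circ$ of Theorem 0.1, without assuming freeness.

\begin{stmt}{2.3. Theorem}
Every cocycle action of a countable amenable group on a $\mathrm{II}_1$ factor has vanishing cocycle.
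\end{stmt}

\begin{proof}
Take $B_n$ and $D_{n,g}$ from 2.1. Starting from $B_0$ and applying 2.2 repeatedly, we get a $*$-homomorphism $\pi\colon\bigcup_nB_n\to M$ that is graded on each $B_n$. Put
\[
a_{n,g}=\pi(u_g1_{D_{n,g}})\in M_g,\qquad p_{n,g}=a_{n,g}^*a_{n,g}=\pi(1_{D_{n,g}})\in N.
\]
The projections $p_{n,g}$ increase with $n$ and have trace $\mu(D_{n,g})$, so they increase to $1$. Since $a_{m,g}p_{n,g}=a_{n,g}$ for $m\geq n$, the partial isometries $a_{n,g}$ converge strongly to an isometry $V_g\in M_g$. Then $V_gU_g^*$ is an isometry in the finite algebra $N$, so $V_g$ is unitary.

As $\sim_n$ is an equivalence relation, $h^{-1}D_{n,g}\cap D_{n,h}=D_{n,gh}\cap D_{n,h}$. Hence
\[
a_{n,g}\,a_{n,h}=a_{n,gh}\,p_{n,h}.
\]
Letting $n\to\infty$ gives $V_gV_h=V_{gh}$. So $V$ is a lift of $\Gamma$, and $v$ vanishes by 1.2.
\end{proof}

\begin{proof}[Proof of Proposition 2.1]
\emph{The relations.} By F\o lner's criterion, there are finite nonempty sets $F_n\subset\Gamma$ with
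\[
\sum_{n\geq1}\frac{|gF_n\,\triangle\,F_n|}{|F_n|}<\infty\qquad\text{for every }g\in\Gamma .
\]
For $x\in X$, let $c_n(x)$ be the point of $F_n$ at which $x$ is smallest, and put $r_n(x)=c_n(x)^{-1}x$. Define
\[
x\sim_n x'\quad\Longleftrightarrow\quad r_m(x)=r_m(x')\ \text{ for all }m\geq n .
\]
These are increasing Borel equivalence relations.

Note that $g^{-1}c_m(gx)$ is the point of $g^{-1}F_m$ at which $x$ is smallest. So if the minimum of $x$ over $F_m\cup g^{-1}F_m$ is attained in $F_m\cap g^{-1}F_m$, then $c_m(gx)=gc_m(x)$, and hence $r_m(gx)=r_m(x)$. By symmetry, the position of that minimum is uniformly distributed on $F_m\cup g^{-1}F_m$. Therefore
\[
\mu(X\setminus D_{n,g})\leq\sum_{m\geq n}\frac{|F_m\,\triangle\,g^{-1}F_m|}{|F_m\cup g^{-1}F_m|}
\leq\sum_{m\geq n}\frac{|gF_m\,\triangle\,F_m|}{|F_m|}\longrightarrow0 .
\]

\emph{The towers.} On a $\sim_n$-class $C$, the map $r_n$ takes a single value $y$, which we call the \emph{root} of $C$. Each $x\in C$ equals $c_n(x)y$. Thus $C=Ty$, where $T=c_n(C)\subset F_n$, and $c_n(ty)=t$ for $t\in T$.

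We define finite Borel partitions $\mathcal P_n$ of $X$ by induction, starting from $\mathcal P_0=\{X\}$. The \emph{type} of a $\sim_n$-class $Ty$ as above is the map $T\to\mathcal P_{n-1}$ that sends $t$ to the member containing $ty$. There are finitely many types. The type of the class of $x$ is a Borel function of $x$, because its root is $r_n(x)$ and $T=\{t\in F_n: t\,r_n(x)\sim_n x\}$.

For each type $i$ that occurs, let $T_i$ be its domain and let $Y_i$ be the set of roots of the classes of type $i$. Then for $t\in T_i$,
\[
tY_i=\{x\in X:\ \text{the $\sim_n$-class of $x$ has type $i$, and } c_n(x)=t\}.
\]
So these sets form a finite Borel partition $\mathcal P_n$ of $X$. It refines $\mathcal P_{n-1}$, by the definition of types. Let $B_n$ be the associated tower algebra.

\emph{The inclusions.} The $\sim_n$-class of a point $x\in tY_i$ is $T_it^{-1}x$. Since the shift is free, such a point lies in $D_{n,g}$ if and only if $gt\in T_i$. This has two consequences. First,
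\[
u_g1_{D_{n,g}}=\sum_i\ \sum_{t\in T_i\cap g^{-1}T_i}e^i_{gt,t}\ \in B_n .
\]
Second, each matrix unit of $B_n$ has the form $u_g1_P$ with $P\in\mathcal P_n$ and $P\subset D_{n,g}\subset D_{n+1,g}$. As $\mathcal P_{n+1}$ refines $\mathcal P_n$, we have $1_P\in B_{n+1}$, and so
\[
u_g1_P=(u_g1_{D_{n+1,g}})\,1_P\in B_{n+1}.
\]
Thus $B_n\subset B_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition 2.2]
We construct some graded $\rho\colon B'\to M$, and then conjugate it so that it agrees with $\pi$ on $B$.

Let $f^j_{s,t}$, $s,t\in S_j$, be the matrix units of $B'$. In $N$, choose a partition of unity into projections $p^j_s$ with $\tau(p^j_s)=\tau(f^j_{s,s})$. This trace does not depend on $s$; let $q^j$ be any one of the $p^j_s$. By (1.1.1) there are $z^j_s\in M_s$ with initial projection $q^j$ and final projection $p^j_s$. The elements
\[
\rho(f^j_{s,t})=z^j_s(z^j_t)^*\in M_{st^{-1}}
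\]
are matrix units with diagonal $(p^j_s)$, so they define a graded homomorphism $\rho$.

Now let $e^i_{s,t}$, $s,t\in T_i$, be the matrix units of $B$, and fix $o_i\in T_i$. The projections $\rho(e^i_{o_i,o_i})$ and $\pi(e^i_{o_i,o_i})$ lie in $N$ and have the same trace. Choose a partial isometry $b_i\in N$ from the first to the second, and put
\[
W=\sum_i\sum_{s\in T_i}\pi(e^i_{s,o_i})\,b_i\,\rho(e^i_{o_i,s}).
\]
The matrix unit relations show that $W$ is unitary and that
\[
W\rho(e^i_{s,t})=\pi(e^i_{s,o_i})\,b_i\,\rho(e^i_{o_i,t})=\pi(e^i_{s,t})W .
\]
Each summand of $W$ lies in $M_{so_i^{-1}}\,N\,M_{o_is^{-1}}\subset N$. So $W\in N$, and $\Ad(W)\circ\rho$ is a graded extension of $\pi$.
\end{proof}

\para{2.4. Remarks}
$1^\circ$ We never ask for Rokhlin towers for the given automorphisms $\sigma_g$. The towers are built in the Bernoulli shift and placed in $N$ arbitrarily, and the perturbation is then chosen to fit them. This is why no outerness assumption is needed.

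$2^\circ$ The route taken in [P18] yields further results of independent interest, namely invariant irreducible hyperfinite subfactors and their analogues for subfactors and tensor categories. We bypass those results and do not reprove them. Nor do we address the examples of groups outside $\VC$ given there.

\section*{3. Free products amalgamated over a finite subgroup}

As in [P18], part $2^\circ$ of Theorem 0.1 follows from the vanishing of $1$-cohomology for finite groups ([CT77], [J80]). We include a proof of that fact, by the argument used in [PiP86] to conjugate Jones projections.

\begin{stmt}{3.1. Lemma}
Let $(\sigma,v)$ be a free cocycle action of $\Gamma$ on $N$, and let $V,V'$ be lifts of a finite subgroup $K\subset\Gamma$. There is a unitary $b\in N$ with $V'_k=bV_kb^*$ for all $k\in K$.
\end{stmt}

\begin{proof}
The von Neumann algebra $L=\sum_{k\in K}M_k$ is a factor. Indeed, if $\sum_k x_kU_k$ commutes with $N$, then $yx_k=x_k\sigma_k(y)$ for all $y\in N$. Each $x_k$ is then a scalar multiple of a unitary, freeness forces $x_k=0$ for $k\neq e$, and $x_e$ is a scalar.

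The projections
\[
p=\frac1{|K|}\sum_{k\in K}V_k,\qquad p'=\frac1{|K|}\sum_{k\in K}V'_k
\]
both have trace $1/|K|$, so $p'=zpz^*$ for some unitary $z\in L$. Write $z=\sum_kz_kV_k$ with $z_k\in N$, and put $b=\sum_kz_k\in N$. Since $V_kp=p$, we have $zp=bp$, and hence $p'=bpb^*$. Comparing the components in $M_k$ gives $V'_k=bV_kb^*$. For $k=e$ this reads $bb^*=1$, so $b$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem 0.1.$2^\circ$]
Let $(\sigma,v)$ be a free cocycle action of $\Gamma=\Gamma_1*_K\Gamma_2*_K\cdots$ on $N$. Its restriction to $\Gamma_n$ is free, so $\Gamma_n$ has a lift $V^n$. By 3.1, after conjugating each $V^n$ by a unitary of $N$, we may assume that they all agree with $V^1$ on $K$. They then extend to a homomorphism $V\colon\Gamma\to\mathcal U(M)$. The elements $g$ with $V_g\in M_g$ form a subgroup that contains every $\Gamma_n$. So $V$ is a lift of $\Gamma$, and $v$ vanishes.
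\end{proof}

\section*{4. Cocycle actions on general von Neumann algebras}

For an arbitrary von Neumann algebra $N$, the crossed product $M$, the subspaces $M_g$ and the criterion 1.2 make sense as before, although there may be no trace.

\begin{proof}[Proof of Theorem 0.2]
Suppose that $N$ has no nonzero finite type I summand, and let $(\sigma,v)$ be a cocycle action of a countable amenable group $\Gamma$ on $N$. The largest finite central projection of $N$ is fixed by all automorphisms. So we may assume that $N$ is either properly infinite or of type II$_1$.

The properly infinite case is due to Sutherland [Su80], and needs only one tower. Choose isometries $b_s\in N$, $s\in\Gamma$, with $\sum_sb_sb_s^*=1$, and put $z_s=b_sU_s\in M_s$. Then $z_s^*z_t=\delta_{s,t}1$ and $\sum_sz_sz_s^*=1$, so the strongly convergent sums $V_g=\sum_sz_{gs}z_s^*$ define a lift of $\Gamma$.

Now let $N$ be of type II$_1$, with its faithful normal center-valued trace $\ctr$. Projections with the same center-valued trace are equivalent. Also, for any scalars $t_1,\dots,t_k\geq0$ with sum $1$, there is a partition of unity into projections with $\ctr(p_j)=t_j1$ (see [KR86], Section 8.4). By uniqueness of $\ctr$, we have $\ctr\circ\,\sigma_g=\sigma_g\circ\ctr$. Hence (1.1.1) holds whenever $\ctr(p)=\ctr(q)$ is a \emph{scalar}.

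Replace the trace condition in the definition of a graded homomorphism by
\[
\ctr(\pi(b))=\tau(b)1,\qquad b\in B\cap Q_e .
\]
The proofs of 2.2 and 2.3 evaluate the trace of $M$ only on projections of $N$, and these projections now have scalar center-valued trace. Both proofs therefore apply unchanged, with $\ctr$ in place of the trace of $N$. Thus $v$ vanishes.

Conversely, suppose that $N$ has a nonzero finite type I summand. Then it has a summand $\mathbb M_k(A)$ with $A\neq0$ abelian and $k<\infty$. Choose $\lambda\in\mathbb T$ with $\lambda^k\neq1$, and let $\mathbb Z^2$ act trivially on $N$, with cocycle $v_{(a,b),(c,d)}=\lambda^{bc}$. If (0.0) held, the unitaries $x=w_{(1,0)}$ and $y=w_{(0,1)}$ would satisfy $xy=w_{(1,1)}=\lambda yx$. Taking determinants in $\mathbb M_k(A)$ would give $\lambda^k=1$, a contradiction.
\end{proof}

\end{document}
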